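\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\vv}{\mathfrak v}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\er}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Spin transport in Hubbard models]{On spin transport in disordered and quasiperiodic Hubbard models}
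\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hubbard model on $\Z^d$ in a bounded spin-independent potential, which may be random. We prove that its Lieb--Robinson velocity $\vv$ is positive for almost every value of the interaction $U$, however strong the potential is. This rules out many-body localization in the sense of zero-velocity bounds or logarithmic light cones. For analytic quasiperiodic chains with Diophantine frequencies, and every $|U|$ larger than the width of the one-particle spectrum, we show that long spin waves have absolutely continuous spectrum and move ballistically. In this case
$$
\vv\ge \frac1\pi\esssup\frac{dE}{dN}>0,
$$
where $N$ is the integrated density of states of these waves.
\end{abstract}
\maketitle

\section{Introduction}

The Hubbard model describes lattice electrons that interact when they share a site. Given a real potential $V$ on $\Z^d$, let
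$$
(h\psi)_n=\sum_{|m-n|=1}\psi_m+V_n\psi_n,
$$
where $|\cdot|$ is the $\ell^1$ norm. The Hamiltonian in a finite box $\Lambda\subset\Z^d$ is
$$
H_\Lambda=\sum_{\sigma\in\{\up,\dn\}}\sum_{m,n\in\Lambda}h(m,n)c^*_{m\sigma}c_{n\sigma}+U\sum_{n\in\Lambda}\mathsf n_{n\up}\mathsf n_{n\dn},\qquad \mathsf n_{n\sigma}=c^*_{n\sigma}c_{n\sigma},
$$
acting in the fermionic Fock space over $\ell^2(\Lambda)\otimes\C^2$. The potential may be random, and $\E$ denotes the expectation. We only assume that $|V_n|$ is bounded by a non-random constant, so fixed potentials are included. Put
$$
D=\esssup\,\diam\sigma(h),\qquad 2\le D\le 4d+2\|V\|_\infty .
$$
An \emph{observable} supported on a finite set is an even polynomial in the operators $c_{n\sigma},c^*_{n\sigma}$ with $n$ in that set. Its evolution is $O(t)=\lim_{\Lambda\to\Z^d}e^{itH_\Lambda}Oe^{-itH_\Lambda}$. We recall the Lieb--Robinson bound \cite{LR}, in the fermionic form of \cite{NSY}.

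\begin{prop}
The limit $O(t)$ exists in norm. For each $\eta>0$ there are $\vv,C<\infty$ such that
\begin{equation}\label{lr}
\E\,\|[O_1(t),O_2]\|\le C\|O_1\|\|O_2\|e^{-\eta(\dist(\Lambda_1,\Lambda_2)-\vv|t|)}
\end{equation}
for all $t$ and all observables $O_1,O_2$ supported on sets $\Lambda_1,\Lambda_2$ of at most two sites.
\end{prop}

Let $\vv(U,\eta)$ be the infimum of those $\vv\ge0$ for which \eqref{lr} holds with some $C$. The usual bounds, uniform in $\Lambda$ and valid for larger supports, imply \eqref{lr}. Our lower bounds therefore apply to them as well.

If $U=0$ and $h$ is exponentially dynamically localized, then \eqref{lr} holds with $\vv=0$. Such \emph{zero-velocity bounds} were proposed in \cite{HSS} as a many-body notion of localization. A localized system with interactions is expected to have a \emph{logarithmic light cone}, which means \eqref{lr} with a power of $1+|t|$ in place of $e^{\eta\vv|t|}$. Either property gives $\vv(U,\eta)=0$. Does one of them survive in the Hubbard model when the potential is strong? The question is of particular interest for the quasiperiodic chain, in which many-body localization was reported experimentally \cite{Sch}.

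Symmetry arguments \cite{PV}, numerics \cite{PBZ} and perturbative analysis \cite{PA} suggest that $\mathrm{SU}(2)$ invariance prevents the localization of spin. We know of no proof that the velocity is positive for a potential that localizes $h$. Invariant subspaces of non-interacting excitations, ballistic for special choices of the disorder, were found in \cite{IZ}. Delocalized pairs in quasiperiodic potentials were observed numerically in \cite{FIK,FS}, while the rigorous two-particle result \cite{BK} proves localization, away from finitely many energies in the symmetric cases. The lower bounds on $\vv$ closest to ours concern $XY$ chains, which reduce to free fermions. They were obtained in \cite{DLY} for periodic fields and by Kachkovskiy \cite{K} for quasiperiodic ones, see also \cite{GK}. There, the one-particle operator already has absolutely continuous spectrum.

In the present paper, we answer the question in the negative, for every bounded potential, every dimension and almost every $U$. For quasiperiodic chains with $|U|>D$ we also prove ballistic transport, and find a lower bound on $\vv$ that does not depend on $\eta$.

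We follow the strategy of \cite{DLY,K}: commutators are tested on a fully polarized state, which reduces the problem to transport for an effective Hamiltonian. Here that Hamiltonian describes an electron and a hole, and the transport comes from their interaction. In the quasiperiodic case we use the key idea of \cite{K}. After Aubry duality, the asymptotic velocity of \cite{AK} becomes the diagonal part of the current in a basis of eigenvectors, and its entries are non-zero because they are Wronskians. Our effective operator acts on $\Z^2$ and is not a perturbation of a Laplacian. We make the idea applicable by showing that near zero energy it can be reduced to an almost free Jacobi matrix.

For general potentials, we continue the effective evolution analytically in $U$. At imaginary $U$ it describes a particle subject to dephasing, an observation of Medvedyeva, Essler and Prosen \cite{MEP}. Dephasing is known to produce diffusion, see \cite{FrS}. We prove a lower bound on exponential moments for this process and carry it back to real $U$ by harmonic measure.

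Section 2 introduces the effective Hamiltonian, and Section 3 states the results. Section 4 treats general potentials. Section 5 collects the facts on duality and reducibility that we need. Section 6 proves ballistic transport, and Section 7 derives the corresponding bound on $\vv$.

\section{The one-magnon Hamiltonian}

We regard elements of $\ell^2(\Z^d\times\Z^d)$ as Hilbert--Schmidt matrices, with the standard basis $\delta_{mn}$. Inner products are antilinear in the first argument. Let $\iota\colon\ell^2(\Z^d)\to\ell^2(\Z^d\times\Z^d)$ be the embedding $\iota\delta_n=\delta_{nn}$, and let $P=\iota\iota^*$. Define
$$
K\psi=h\psi-\psi h,\qquad L=K+U(1-P).
$$
The operator $K$ is self-adjoint and $\|K\|\le D$. The potential drops out on diagonal matrices:
\begin{equation}\label{gold}
(K\iota f)(m,n)=\begin{cases}f_n-f_m,&|m-n|=1,\\0,&\text{otherwise.}\end{cases}
\end{equation}
This identity is the only way in which the spin symmetry will be used. Let $s_n^-=c^*_{n\dn}c_{n\up}$ and $s_n^+=(s_n^-)^*$.

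\begin{lemma}\label{test}
For all $k,m,n\in\Z^d$ and $t\in\R$,
$$
|\langle\delta_{nn},e^{-itL}\delta_{mm}\rangle|\le\|[s_n^+(t),s_m^-]\|,\qquad
\sum_{n'}|\langle\delta_{kn'},e^{-itL}\delta_{mn}\rangle|^2\le\|[\mathsf n_{k\dn}(t),c^*_{m\dn}c_{n\up}]\|^2 .
$$
\end{lemma}

\begin{proof}
Fix a box $\Lambda$, and let $\Omega$ be the state with one spin-up electron at each site. It is an eigenvector of $H_\Lambda$, say with eigenvalue $E_\Omega$. The map $\Phi\delta_{mn}=c^*_{m\dn}c_{n\up}\Omega$ is an isometry on $\ell^2(\Lambda\times\Lambda)$. The state $\Phi\delta_{mn}$ has one doubly occupied site if $m\ne n$, and none otherwise. Together with the anticommutation relations, this gives $(H_\Lambda-E_\Omega)\Phi=\Phi L_\Lambda$, where $L_\Lambda$ is the compression of $L$.

Both $s_n^+$ and $\mathsf n_{k\dn}$ annihilate $\Omega$, and so do their evolutions under $H_\Lambda$. Hence, in finite volume,
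$$
\langle\Omega,[s_n^+(t),s_m^-]\Omega\rangle=\langle\delta_{nn},e^{-itL_\Lambda}\delta_{mm}\rangle,\qquad
\|[\mathsf n_{k\dn}(t),c^*_{m\dn}c_{n\up}]\Omega\|=\|\mathsf n_{k\dn}\Phi e^{-itL_\Lambda}\delta_{mn}\|.
$$
Finally, $e^{-itL_\Lambda}\to e^{-itL}$ strongly as $\Lambda\to\Z^d$.
\end{proof}

By the \emph{quasiperiodic case} we mean that $d=1$ and
$$
V_n=v(x+n\alpha),\qquad x\in\T^\nu=\R^\nu/\Z^\nu,
$$
where $v$ is real analytic and $\alpha$ is Diophantine, that is, $\dist(l\cdot\alpha,\Z)\ge c|l|^{-p}$ for some $c,p>0$ and all $l\in\Z^\nu\setminus\{0\}$. The spectrum of $h$ does not depend on $x$, and $D$ is its diameter. We write $L=L(x)$. The position of the spin-down electron and its current are
$$
(X\psi)(m,n)=m\psi(m,n),\qquad (A\psi)(m,n)=(i[L,X]\psi)(m,n)=i\psi(m+1,n)-i\psi(m-1,n).
$$
The \emph{integrated density of states} of $L$ is
$$
N(E)=\int_{\T^\nu}\sum_{n\in\Z}\langle\delta_{0n},\one_{(-\infty,E]}(L(x))\delta_{0n}\rangle\,dx\in[0,\infty].
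$$

\section{Main results}

The first theorem needs no structure in the potential.

\begin{theorem}\label{general}
Let $d\ge1$ and let $V$ be any bounded, possibly random, potential. For $0<\eta\le1$, $\gamma>0$ and $\vv\ge0$, the set $\{U\in[-\gamma,\gamma]\colon\vv(U,\eta)\le\vv\}$ has outer Lebesgue measure at most
$$
4\pi(\gamma^2+D^2)\,\vv/\eta .
$$
In particular, for almost every $U\in\R$ we have $\vv(U,\eta)>0$ for all $\eta>0$.
\end{theorem}

For weak interactions the bound is of first order in $U$: if $\gamma\le D$, then $\vv(U,\eta)>\eta\gamma/(8\pi D^2)$ on at least half of $[-\gamma,\gamma]$. It degenerates as $\eta\to0$. The next result removes this defect in the quasiperiodic case.

\begin{theorem}\label{ballistic}
In the quasiperiodic case, let $U>D$. There is an interval $I=[-E_0,0)$ with the following properties.
\begin{enumerate}
\item $N$ is absolutely continuous on $I$, and $N(-E_0)<N(0-)=1$.
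\item For every $x$ there is a non-zero closed subspace $\mathcal H(x)\subset\Ran\one_I(L(x))$, invariant under $L(x)$, on which the spectrum is purely absolutely continuous and
$$
\lim_{T\to+\infty}\frac1T\int_0^Te^{itL(x)}Ae^{-itL(x)}\psi\,dt=Q(x)\psi,\qquad\psi\in\mathcal H(x).
$$
Here $Q(x)$ is a self-adjoint operator in $\mathcal H(x)$ with trivial kernel, and
\begin{equation}\label{group}
\|Q(x)\|=\frac1\pi\esssup_{[N(-E_0),1]}\frac{dE}{dN}>0,
\end{equation}
where $E(N)$ is the monotone inverse of $N(E)$.
\item For almost every $x$, we have $\mathcal H(x)=\Ran\one_I(L(x))$.
\end{enumerate}
If $U\ge U_0(v,\alpha)$, then $I$ can be chosen to contain the whole negative spectrum of $L(x)$.
\end{theorem}

The case $U<-D$ follows, with the energies reflected. Indeed, multiplication by $(-1)^{m+n}$ commutes with $X$ and turns $L$ into minus the operator with parameters $(-v,-U)$. The resulting reversal of time is undone by complex conjugation.

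\begin{cor}\label{velocity}
In the quasiperiodic case, let $|U|>D$, and let the phase $x$ be fixed or have any probability distribution. Then, for every $\eta>0$, the velocity $\vv(U,\eta)$ is at least the positive number \eqref{group}.
\end{cor}

\subsection{Concrete models}
The following potentials localize the non-interacting system.

\begin{cor}\label{anderson}
Let the $V_n$ be independent and identically distributed, with a bounded compactly supported density. Suppose that $d=1$ or that the disorder is large. Then $\vv(0,\eta)=0$ for small $\eta$, whereas for almost every $U$ the Anderson--Hubbard model has neither a zero-velocity bound nor a logarithmic light cone.
\end{cor}

\begin{proof}
For $U=0$, expanding the observables in monomials bounds $\|[O_1(t),O_2]\|$ by
$$
C\|O_1\|\|O_2\|\sum_{m\in\Lambda_1,\,n\in\Lambda_2}|\langle\delta_m,e^{-ith}\delta_n\rangle|.
$$
By \cite{KS,A}, each term has expectation at most $Ce^{-\eta|m-n|}$ for some $\eta>0$. The second claim follows from Theorem \ref{general}.
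\end{proof}

\begin{cor}
Let $d=1$ and $V_n=2\lambda\cos2\pi(x+n\alpha)$, with $\lambda>1$, Diophantine $\alpha$ and uniformly distributed $x$. The conclusions of Corollary \ref{anderson} hold for this model. Moreover, for every $|U|>4+4\lambda$, spin waves are ballistic at every phase and $\inf_{\eta>0}\vv(U,\eta)>0$.
\end{cor}

\begin{proof}
The estimate on $e^{-ith}$ used above is proved for this potential in \cite{JKr}. Since $D\le4+4\lambda$, Theorem \ref{ballistic} and Corollary \ref{velocity} apply.
\end{proof}

\section{Proof of Theorem \ref{general}}

We now let $U$ be complex, and put
$$
p^U_t(m,n)=\langle\delta_{mm},e^{-it(K+U(1-P))}\delta_{nn}\rangle,\qquad t\ge0.
$$
The function $U\mapsto\E\,p_t^U(m,n)$ is entire. Its modulus is at most $1$ for $\im U\le0$, because the semigroup is then contractive. We first study imaginary $U$.

\begin{lemma}\label{dephasing}
Let $\gamma,\er,\kappa>0$, and suppose that
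$$
\sup_m\sum_ne^{\kappa|n-m|}\int_0^\infty e^{-\er t}\,|\E\,p_t^{-i\gamma}(m,n)|\,dt<\infty .
$$
Then $\er\ge2\gamma\kappa^2/((\gamma+\er)^2+D^2)$.
\end{lemma}

\begin{proof}
Put $\beta=\gamma+\er$ and $W=\beta\iota^*(\beta+iK)^{-1}\iota$. Then
$$
W(m,n)=\beta\int_0^\infty e^{-\beta t}|\langle\delta_m,e^{-ith}\delta_n\rangle|^2\,dt .
$$
Since $h$ is real, $W$ is a symmetric stochastic matrix. The commutator of $h$ with each coordinate has norm $2$, so $\sum_n|n-m|W(m,n)\le2d/\beta$. It follows that, for growing cubes $\Lambda$ and uniformly in $V$,
\begin{equation}\label{boundary}
\sum_{m\in\Lambda,\,n\notin\Lambda}W(m,n)=o(|\Lambda|).
\end{equation}
Being self-adjoint, $W$ equals its real part $\beta^2\iota^*(\beta^2+K^2)^{-1}\iota$. Thus \eqref{gold} gives, for $f\in\ell^2(\Z^d)$,
\begin{equation}\label{form}
\frac12\sum_{m,n}W(m,n)|f_m-f_n|^2=\langle f,(1-W)f\rangle\ge\frac{\|K\iota f\|^2}{\beta^2+D^2}\ge\frac2{\beta^2+D^2}\sum_m|f_{m'}-f_m|^2,
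\end{equation}
where $m'=m+(1,0,\dots,0)$.

The Laplace transform $G=\int_0^\infty e^{-\er t}p_t^{-i\gamma}dt$ equals $\iota^*(\beta+iK-\gamma\iota\iota^*)^{-1}\iota$. By the resolvent identity, $G=\beta^{-1}W(1+\gamma G)$, and therefore
$$
1+\gamma G=\sum_{k\ge0}(\gamma/\beta)^kW^k .
$$
This matrix has non-negative entries. Let $w_m=\sum_n(1+\gamma G)(m,n)e^{\kappa n_1}$. By the hypothesis, $\E\,w_m\le C_1e^{\kappa m_1}$, so $w$ is almost surely finite. Moreover,
$$
w_m\ge e^{\kappa m_1},\qquad Ww\le(\beta/\gamma)w .
$$
Put $\varphi=\log w$. The variables $\varphi_m-\kappa m_1$ are non-negative and their exponentials have bounded expectations. Hence all their moments are bounded uniformly in $m$.

We have $\sum_nW(m,n)e^{\varphi_n-\varphi_m}\le\beta/\gamma$. Sum this over $m\in\Lambda$, drop the terms with $n\notin\Lambda$, and symmetrize in $m,n$. Using $\cosh y\ge1+y^2/2$ and \eqref{boundary}, we get
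\begin{equation}\label{energy}
\frac12\sum_{m,n\in\Lambda}W(m,n)(\varphi_n-\varphi_m)^2\le\frac\er\gamma|\Lambda|+o(|\Lambda|).
\end{equation}
Now fix $a>0$ and apply \eqref{form} to $f=\one_\Lambda e^{ia\varphi}$. Let $\xi_m=\varphi_{m'}-\varphi_m$. From $y^2-y^4/12\le|e^{iy}-1|^2\le y^2$, \eqref{boundary} and \eqref{energy}, we obtain
$$
\frac2{\beta^2+D^2}\sum_{m\colon m,m'\in\Lambda}\Bigl(a^2\xi_m^2-\frac{a^4\xi_m^4}{12}\Bigr)\le a^2\frac\er\gamma|\Lambda|+o(|\Lambda|).
$$
The numbers $\E\,\xi_m^4$ are uniformly bounded. The average of $\E\,\xi_m$ over the sum tends to $\kappa$ by telescoping, so the average of $\E\,\xi_m^2$ has lower limit at least $\kappa^2$. Take expectations, divide by $a^2|\Lambda|$, and let first $|\Lambda|\to\infty$ and then $a\to0$. This gives $2\kappa^2/(\beta^2+D^2)\le\er/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $\eta\le1$ and $\gamma,\vv>0$. Let $\mathcal U_C$ be the closed set of those real $U$ for which
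$$
|\E\,p_t^U(m,n)|\le Ce^{-\eta(|m-n|-\vv t)}\quad\text{for all }m,n\text{ and }t\ge0.
$$
By Lemma \ref{test}, each $U$ with $\vv(U,\eta)<\vv$ belongs to some $\mathcal U_C$. Let
$$
\omega=\frac1\pi\int_{\mathcal U_C}\frac{\gamma\,dU}{U^2+\gamma^2}
$$
be the harmonic measure of $\mathcal U_C$ in the lower half-plane, seen from $-i\gamma$. The function $\log|\E\,p_t^U(m,n)|$ is subharmonic and non-positive in that half-plane. Hence it is bounded by its Poisson integral, and
$$
|\E\,p_t^{-i\gamma}(m,n)|\le\min\bigl\{1,Ce^{-\eta(|m-n|-\vv t)}\bigr\}^\omega .
$$
Suppose that $\omega>0$, and let $0<\kappa<\eta\omega$. Splitting the sum at $|n-m|=\vv t$, we get
$$
\sum_ne^{\kappa|n-m|}|\E\,p_t^{-i\gamma}(m,n)|\le C'(1+t)^de^{\kappa\vv t}.
$$
So Lemma \ref{dephasing} applies to every $\er>\kappa\vv$, and
$$
\vv\ge\frac{2\gamma\kappa}{(\gamma+\kappa\vv)^2+D^2}.
$$
As $\kappa<1$, this implies $\vv\ge\gamma\kappa/(2\gamma^2+2D^2)$ when $\vv\le\gamma$. The same inequality is trivial when $\vv>\gamma$, since $D\ge2$. Letting $\kappa\to\eta\omega$, we find
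$$
|\mathcal U_C\cap[-\gamma,\gamma]|\le2\pi\gamma\omega\le4\pi(\gamma^2+D^2)\vv/\eta .
$$
The sets $\mathcal U_C$ increase with $C$, so their union obeys the same bound. Decreasing $\vv$ to the given value proves the first claim.

Since $\|[O_1(t),O_2]\|\le2\|O_1\|\|O_2\|$, the bound \eqref{lr} for one $\eta$ implies it for all smaller $\eta$ with the same $\vv$. The second claim thus follows by taking $\vv=0$, $\eta=1/k$ and $\gamma=k$ for $k=1,2,\dots$
\end{proof}

\section{Properties of quasiperiodic operator families}

From now on we are in the quasiperiodic case. We view $\psi(m,n)$ as a function of $m$ with values in $\mathfrak k=\ell^2(\Z)$, whose coordinates are indexed by $n-m$. Then $L$, $K$, $A$ and $\iota$ have the form
$$
(T(x)\psi)_m=\sum_{k\in\Z}T_k(x+m\alpha)\psi_{m+k},
$$
where the values of $T_k$ are bounded operators between the spaces $\C$ or $\mathfrak k$. We write $T=\sum T_kS^k$, where $S$ is the shift, and $\Delta=S+S^{-1}$. The family $T$ is \emph{real} if its matrix elements are real for real $x$. It is \emph{analytic} if, for some $r>0$, the $T_k$ are holomorphic in the strip $|\im y|<r$ and
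$$
\|T\|_r=\sum_ke^{r|k|}\sup_{|\im y|<r}\|T_k(y)\|<\infty .
$$
This norm is submultiplicative and invariant under taking adjoints. We will use the following standard facts.

\begin{enumerate}
\item The \emph{Aubry dual} of an analytic family acts on $L^2$ functions on $\T^\nu$ by
$$
(\wt T(\theta)F)(y)=\sum_ke^{2\pi ik\theta}T_k(y)F(y+k\alpha),\qquad\theta\in\T .
$$
It is smooth in $\theta$ and preserves analyticity of $F$. The map $T\mapsto\wt T(\theta)$ respects products and adjoints. If $e_l(y)=e^{2\pi il\cdot y}$, then $\wt T(\theta)e_l=e_l\wt T(\theta+l\cdot\alpha)$. Also, $2\pi\wt A(\theta)=\wt L'(\theta)$.

\item A measurable family is \emph{covariant} if $T(x+\alpha)=ST(x)S^{-1}$. The dimension of a covariant family of closed subspaces, with orthogonal projections $p(x)$, is $\int\tr p_0(x)\,dx$. If a bounded covariant family maps one such family of subspaces injectively into another, then the dimension of the first is at most that of the second. This follows from the polar decomposition and the identity $\int\tr(u^*u)_0=\int\tr(uu^*)_0$.

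For self-adjoint $T$, let $\mathfrak n(T)$ be the dimension of $\Ran\one_{(-\infty,0]}(T)$, so that $N(E)=\mathfrak n(L-E)$. If $Z$ is covariant and injective and $Z^*TZ\le T'$, then $\one_{(-\infty,0]}(T)Z$ is injective on $\Ran\one_{(-\infty,0]}(T')$. Hence $\mathfrak n(T')\le\mathfrak n(T)$.

\item A \emph{Jacobi family} is $J=aS+S^{-1}a+b$, with real analytic functions $a>0$ and $b$. Its transfer matrix is
$$
\mathcal T(y)=\frac1{a(y)}\begin{pmatrix}-b(y)&-1\\a(y)^2&0\end{pmatrix}\in\mathrm{SL}(2,\R).
$$
The kernel of $J$ has dimension zero in the sense of Property 2, and $\mathfrak n(J)=1-2\rho$, where $\rho\in[0,1/2]$ is the fibered rotation number of $(\alpha,\mathcal T)$. See \cite{DS}.

\item Call $\theta$ \emph{Diophantine with respect to} $\alpha$ if $\dist(2\theta-l\cdot\alpha,\Z)\ge c(1+|l|)^{-p}$ for some $c,p>0$ and all $l\in\Z^\nu$. Almost every $\theta$ has this property. For each $r>0$ there is $\er_*=\er_*(r,\alpha)>0$ such that the following holds. Suppose that, for some $e\in[-2,2]$,
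\begin{equation}\label{small}
\sup_{|\im y|<r}\left\|\mathcal T(y)-\begin{pmatrix}e&-1\\1&0\end{pmatrix}\right\|<\er_*,
\end{equation}
and that $\rho$ is Diophantine with respect to $\alpha$. Then there is an analytic map $B\colon\T^\nu\to\mathrm{SL}(2,\R)$ such that $B(y+\alpha)^{-1}\mathcal T(y)B(y)$ is the rotation by $2\pi\rho$. This is Eliasson's theorem \cite{E} in its discrete form \cite{HA,YZ}. For the normalization of the rotation angle, see \cite{JK} and \cite[Section 4]{K}.
\end{enumerate}

\section{Proof of Theorem \ref{ballistic}}

We begin with a version of the Weierstrass preparation theorem, which removes small long-range terms without meeting small divisors.

\begin{lemma}\label{prep}
For each $r>0$ there are $\delta_r,C_r>0$ with the following property. Let $|e|\le2$, and let $\Xi$ be a real self-adjoint family in $\ell^2(\Z)$ with $\|\Xi\|_r\le\delta_r$. Then there is a real family $Y$ with $\|Y\|_r\le1/2$ such that
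$$
J=(1+Y)(\Delta-e+\Xi)(1+Y)^*
$$
is a Jacobi family and $\|J-(\Delta-e)\|_r\le C_r\|\Xi\|_r$.
\end{lemma}

\begin{proof}
Put $J_0=\Delta-e$ and look for $Y=\sum_{k\ge1}Y_kS^k$. Then
$$
J=J_0+J_0Y^*+YJ_0+\mathcal F(Y),\qquad\mathcal F(Y)=YJ_0Y^*+(1+Y)\Xi(1+Y)^* .
$$
As $J$ is self-adjoint, it is tridiagonal once its coefficients with $k\ge2$ vanish. The first two terms have no such coefficients, so we need
$$
Y_{k-1}-eY_k+Y_{k+1}=-\mathcal F(Y)_k,\qquad k\ge2 .
$$
Let $u_0=1$, $u_1=e$, $u_{i+1}=eu_i-u_{i-1}$. These are values of Chebyshev polynomials, and $|u_i|\le i+1$. The equations hold if
$$
Y_k=-\sum_{i\ge0}u_i\,\mathcal F(Y)_{k+1+i},\qquad k\ge1 .
$$
The linear map applied here to $\mathcal F(Y)$ has norm at most $c_r=\sum_{i\ge1}ie^{-ri}$. If $\delta_r$ is small, the right-hand side is therefore a contraction of the ball $\|Y\|_r\le2c_r\|\Xi\|_r$ of real families. Its fixed point has the required properties. In particular, the coefficient $a$ of $J$ is close to $1$, hence positive.
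\end{proof}

\begin{lemma}\label{reduction}
Let $U>D$. There are $r,E_0>0$ such that, for each $E\in I=[-E_0,0)$, there exist a Jacobi family $J_E$ satisfying \eqref{small} and an analytic family $Z_E\colon\ell^2(\Z)\to\ell^2(\Z^2)$ with the following properties.
\begin{enumerate}
\item[(a)] $Z_E^*(L-E)Z_E=2|E|^{-1}J_E$. For each $\theta$, the operator $\wt Z_E(\theta)$ maps $\ker\wt J_E(\theta)$ bijectively onto $\ker(\wt L(\theta)-E)$.
\item[(b)] $N(E)=1-2\rho(E)$, where $\rho(E)$ is the rotation number of $J_E$. The measure $dN$ has no atoms in $I$, and $N(E)<N(0-)=1$.
\end{enumerate}
If $U\ge U_0(v,\alpha)$, one can take $E_0=8/(U-D)$, and $L\ge-E_0$.
\end{lemma}

\begin{proof}
Let $\nabla=S-1$, and define a real isometry $j\colon\ell^2(\Z)\to\ell^2(\Z^2)$ by
$$
j\delta_m=(\delta_{m,m+1}-\delta_{m+1,m})/\sqrt2 .
$$
Let $\Pi=1-P-jj^*$. By \eqref{gold}, $K\iota=\sqrt2\,j\nabla$. Consequently,
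\begin{equation}\label{blocks}
\iota^*K\iota=0,\qquad\Pi K\iota=0,\qquad\iota^*Kj=\sqrt2\,\nabla^* .
\end{equation}
Let $-8/(U-D)\le E<0$. The operator $C_E=\Pi K\Pi+U-E$ commutes with $\Pi$, and $C_E\ge U-D$.

The inverse of $C_E$ is analytic, by the Combes--Thomas argument. Indeed, $C_E$ has finite range. For $|\im x|\le2r$, the operators $e^{\pm2rX}C_E(x)e^{\mp2rX}$ differ from $C_E(\operatorname{Re}x)$ by $O(r)$ in norm, uniformly in $U$ and $E$. Choose $r$ small in terms of $v$ and $\min\{1,U-D\}$. The inverses then have norm at most $2/(U-D)$, which gives $\|(C_E^{-1})_k(y)\|\le2e^{-2r|k|}/(U-D)$ in the strip.

Define the real analytic families
\begin{gather*}
\Gamma_E=U-E+j^*Kj-j^*K\Pi C_E^{-1}\Pi Kj,\qquad M_E=\frac{|E|}2\Gamma_E-\nabla\nabla^*,\\
R_E=j+\frac{\sqrt2}E\,\iota\nabla^*-C_E^{-1}\Pi Kj .
\end{gather*}
Computing the components along $\iota$, $j$ and $\Pi$ by means of \eqref{blocks}, we find
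\begin{equation}\label{schur}
j^*R_E=1,\qquad(L-E)R_E=2|E|^{-1}jM_E .
\end{equation}
The compression of $L-E$ to $\ker j^*=\Ran P\oplus\Ran\Pi$ is $|E|\oplus C_E$, which is positive and has an analytic inverse. For any $\psi$ and $g=j^*\psi$, the vector $\psi-R_Eg$ lies in $\ker j^*$. So $(L-E)\psi=0$ if and only if $\psi=R_Eg$ and $M_Eg=0$. By Property 1, the same holds for the dual operators. Furthermore,
\begin{equation}\label{square}
\langle\psi,(L-E)\psi\rangle=2|E|^{-1}\langle g,M_Eg\rangle+\langle\psi-R_Eg,(L-E)(\psi-R_Eg)\rangle .
\end{equation}
This shows that $\one_{(-\infty,0]}(M_E)j^*$ is injective on $\Ran\one_{(-\infty,0]}(L-E)$, so $N(E)\le\mathfrak n(M_E)$. The opposite inequality follows from Property 2 with $Z=R_E$. Thus $N(E)=\mathfrak n(M_E)$.

Since $\nabla\nabla^*=2-\Delta$, we can write
$$
M_E=\Delta-e+\Xi_E,\qquad e=2-\frac{|E|(U-D)}2\in[-2,2),\qquad\Xi_E=\frac{|E|}2(\Gamma_E-U+D).
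$$
We have $\|\Xi_E\|_r\le C|E|$, and both $r$ and $C$ are independent of $U$ when $U\ge D+1$. Choose $E_0\le8/(U-D)$ so small that, for $E\in I$, Lemma \ref{prep} applies to $M_E$ and yields a family $J_E$ satisfying \eqref{small}. For large $U$, the choice $E_0=8/(U-D)$ is allowed. With $Z_E=R_E(1+Y)^*$, claim (a) follows from \eqref{schur}. As $1+Y$ is invertible, Properties 2 and 3 give $N(E)=\mathfrak n(J_E)=1-2\rho(E)$ and the absence of atoms.

Finally, let $\chi=jg-C_E^{-1}\Pi Kjg$. Then
$$
\langle g,\Gamma_Eg\rangle=\langle\chi,(K+U-E)\chi\rangle\ge(U-D)\|g\|^2,
$$
so $0\le\Xi_E\le C|E|$. Hence
$$
\mathfrak n(\Delta-e+C|E|)\le N(E)\le\mathfrak n(\Delta-e)<1,
$$
and the left-hand side tends to $1$ as $E\to0$. At $E=-8/(U-D)$ we have $M_E\ge\Delta+2\ge0$, and \eqref{square} gives $L\ge E$.
\end{proof}

By (b), $\rho$ is continuous and non-increasing on $I$, with $\theta_0:=\rho(-E_0)>0$ and $\rho(0-)=0$. Let $\Theta$ be the set of $\theta\in(-\theta_0,\theta_0)$ that are Diophantine with respect to $\alpha$. For $0<|\theta|<\theta_0$, let $E(\theta)$ be the largest solution of $\rho(E)=|\theta|$. This function is even and strictly decreasing in $|\theta|$. The image under it of the Lebesgue measure on $\Theta$ is the restriction of $dN$ to $I$. If $\theta$ and $\theta+l\cdot\alpha$ both belong to $\Theta$ modulo $1$, then
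\begin{equation}\label{distinct}
E(\theta+l\cdot\alpha)\ne E(\theta)\quad\text{unless }l=0,
\end{equation}
because $2\theta\notin\alpha\cdot\Z^\nu+\Z$. The next lemma adapts the Wronskian computation of \cite{K}.

\begin{lemma}\label{dual}
For $\theta\in\Theta$, the kernel of $\wt L(\theta)-E(\theta)$ is spanned by one analytic function $F_\theta$ of unit $L^2$ norm, which can be chosen measurable in $\theta$. The number
$$
q(\theta)=\langle F_\theta,\wt A(\theta)F_\theta\rangle
$$
is non-zero, and $E'(\theta)=2\pi q(\theta)$ for almost every $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Fix $E=E(\theta)$ and write $J=J_E$, $Z=Z_E$. The equation $\wt J(\theta)f=0$ is equivalent to
$$
\mathcal T(y)w(y)=e^{2\pi i\theta}w(y+\alpha),\qquad w(y)=\begin{pmatrix}f(y)\\e^{-2\pi i\theta}a(y-\alpha)f(y-\alpha)\end{pmatrix},
$$
and every solution $w$ has this form. Substitute $w=Bz$, with $B$ from Property 4. A non-zero Fourier coefficient $\hat z(l)$ must be an eigenvector of the rotation by $2\pi|\theta|$ with eigenvalue $e^{2\pi i(\theta+l\cdot\alpha)}$. This forces $l=0$. Hence the $L^2$ solutions are exactly the multiples of $w=B\binom{1}{\mp i}$, with the sign determined by that of $\theta$. For this $w$ we have $\im(\overline{w_1}w_2)=\mp\det B=\mp1$, and so
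$$
\frac1{2\pi}\langle f,\wt J'(\theta)f\rangle=2\int_{\T^\nu}\im(\overline{w_1}w_2)\,dy=\mp2 .
$$
By Lemma \ref{reduction}, the analytic function $F=\wt Z(\theta)f$ spans $\ker(\wt L(\theta)-E)$. Differentiate $\wt Z^*(\wt L-E)\wt Z=2|E|^{-1}\wt J$ in $\theta$, keeping $E$ fixed, and evaluate the quadratic form at $f$. The terms containing $\wt Z'$ vanish, and we get
$$
\langle F,\wt L'(\theta)F\rangle=2|E|^{-1}\langle f,\wt J'(\theta)f\rangle\ne0 .
$$

The projection onto the kernel is the strong limit of $-i\er(\wt L(\theta)-E(\theta)-i\er)^{-1}$ as $\er\to0$. So it is measurable, and $F_\theta$ can be chosen measurably. By Lusin's theorem, almost every $\theta\in\Theta$ is a limit of points $\theta'\ne\theta$ along which $F_{\theta'}\to F_\theta$. The function $E(\theta)$ is differentiable almost everywhere, and the identity
$$
(E(\theta')-E(\theta))\langle F_{\theta'},F_\theta\rangle=\langle F_{\theta'},(\wt L(\theta')-\wt L(\theta))F_\theta\rangle
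$$
identifies its derivative.
\end{proof}

To return to the original operator at every phase, we exhaust $\Theta$ by sets on which the dual eigenvectors decay uniformly, as in \cite{GK}. Call a measurable family $G_\theta\in L^2(\T^\nu;\mathfrak k)$, $\theta\in\T$, \emph{tame} if
$$
\|G\|_*=\sum_{l\in\Z^\nu}\sup_\theta\|\hat G_\theta(l)\|<\infty .
$$
The dual of an analytic family acts boundedly in this norm. For tame $G$, define
$$
(\Psi_xG)_m=\int_\T e^{2\pi im\theta}G_\theta(x+m\alpha)\,d\theta .
$$

\begin{lemma}\label{parseval}
For tame $G$ and every $x$, we have $\|\Psi_xG\|\le\|G\|_*$ and
\begin{equation}\label{norm}
\|\Psi_xG\|^2=\sum_{l\in\Z^\nu}e^{-2\pi il\cdot x}\int_\T\langle G_\theta,e_lG_{\theta+l\cdot\alpha}\rangle\,d\theta,\qquad\sum_l\sup_\theta|\langle G_\theta,e_lG_{\theta+l\cdot\alpha}\rangle|\le\|G\|_*^2 .
\end{equation}
Also, $T(x)\Psi_xG=\Psi_x(\wt TG)$ for $T=L,A$, and $e^{itL(x)}\Psi_xG=\Psi_x(e^{it\wt L}G)$.
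\end{lemma}

\begin{proof}
The sequence $\Psi_xG$ consists of the Fourier coefficients of the bounded function $\theta\mapsto\sum_le^{2\pi il\cdot x}\hat G_{\theta-l\cdot\alpha}(l)$. Parseval's identity and a shift of $\theta$ in each term give the first part. The formulas for $L$ and $A$ follow from the definitions. The last one follows by summing the exponential series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ballistic}]
Call $g\in L^2(\Theta)$ \emph{admissible} if it is bounded and, for some $k$, vanishes outside
$$
\{\theta\in\Theta\colon\|\hat F_\theta(l)\|\le k(1+|l|)^{-\nu-1}\text{ for all }l\}.
$$
These sets increase to $\Theta$, so admissible functions form a dense subspace. For such $g$ the family $gF$, extended by zero, is tame. By Property 1, $e_lF_{\theta+l\cdot\alpha}$ is an eigenvector of $\wt L(\theta)$ with eigenvalue $E(\theta+l\cdot\alpha)$. In view of \eqref{distinct}, only the term $l=0$ survives in \eqref{norm} for $G=gF$. Thus $g\mapsto\Psi_x(gF)$ extends, for every $x$, to an isometry
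$$
\mathcal W_x\colon L^2(\Theta)\to\ell^2(\Z^2),\qquad L(x)\mathcal W_xg=\mathcal W_x(E(\cdot)g).
$$
Let $\mathcal H(x)=\Ran\mathcal W_x\subset\Ran\one_I(L(x))$. By Lemma \ref{dual}, $E(\theta)$ has a finite non-zero derivative almost everywhere, so preimages of null sets are null. Hence $N$ is absolutely continuous on $I$, and the spectrum of $L(x)$ on $\mathcal H(x)$ is purely absolutely continuous. Together with Lemma \ref{reduction}, this proves (1) and the last sentence of the theorem.

Next, for each $m$,
$$
\int_{\T^\nu}\sum_n\|\mathcal W_x^*\delta_{mn}\|^2dx=\int_{\T^\nu}\int_\Theta\|F_\theta(x+m\alpha)\|^2d\theta\,dx=2\theta_0=N(0-)-N(-E_0).
$$
The right-hand side equals $\int\sum_n\|\one_I(L(x))\delta_{mn}\|^2dx$. So the projection $\one_I(L(x))-\mathcal W_x\mathcal W_x^*$ has zero diagonal for almost every $x$, which proves (3).

It remains to show that the limit in (2) exists, with $Q(x)\mathcal W_xg=\mathcal W_x(qg)$. Then $\ker Q(x)=\{0\}$ by Lemma \ref{dual}, and \eqref{group} follows from $N=1-2|\theta|$ and $E'=2\pi q$. The time averages are uniformly bounded, so we may take $g$ admissible. Define the tame families
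$$
G^0_\theta=g(\theta)(\wt A(\theta)-q(\theta))F_\theta,\qquad G^\tau_\theta=\frac1\tau\int_0^\tau e^{is(\wt L(\theta)-E(\theta))}G^0_\theta\,ds,\quad\tau>0,
$$
and put $\zeta_\tau(t)=e^{itL(x)}\Psi_x(e^{-itE(\cdot)}G^\tau)$. By Lemma \ref{parseval},
$$
\zeta_0(t)=e^{itL(x)}Ae^{-itL(x)}\mathcal W_xg-\mathcal W_x(qg),\qquad\zeta_\tau(t)=\frac1\tau\int_0^\tau\zeta_0(t+s)\,ds .
$$
Since $\zeta_0$ is bounded, the means of $\zeta_0$ and $\zeta_\tau$ over $[0,T]$ differ by $O(\tau/T)$. Therefore
$$
\limsup_{T\to\infty}\Bigl\|\frac1T\int_0^T\zeta_0(t)\,dt\Bigr\|^2\le\lim_{T\to\infty}\frac1T\int_0^T\|\zeta_\tau(t)\|^2dt=\int_\Theta\|G^\tau_\theta\|^2d\theta .
$$
The equality comes from \eqref{norm} and dominated convergence. Indeed, the $l$-th term carries the factor $e^{it(E(\theta)-E(\theta+l\cdot\alpha))}$, whose mean tends to zero for $l\ne0$ by \eqref{distinct}.

Finally, $G^0_\theta$ is orthogonal to $F_\theta$, which spans $\ker(\wt L(\theta)-E(\theta))$. By the mean ergodic theorem, $\|G_\theta^\tau\|\to0$ as $\tau\to\infty$ for each $\theta$. As $\|G^\tau_\theta\|\le\|G^0_\theta\|$, the last integral tends to zero.
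\end{proof}

\section{Proof of Corollary \ref{velocity}}

The argument is a variant of the one in \cite{DLY,K}. Suppose that \eqref{lr} holds, and let $\vv'>\vv$. By the second inequality of Lemma \ref{test},
$$
\E\,\|\one_{\{k\}}(X)e^{-itL}\delta_{mn}\|\le C_{mn}e^{-\eta(|k|-\vv t)},\qquad t\ge0 .
$$
It follows that
$$
\sum_{t=1}^\infty\E\,\|X\one_{\{|X|>\vv't\}}e^{-itL}\delta_{mn}\|<\infty .
$$
Hence there is a phase $x$ at which these norms tend to zero along the integers, for all $m$ and $n$. Fix this $x$. For finitely supported $\psi$ we obtain
$$
\limsup_{t\to\infty,\ t\in\Z}t^{-1}\|Xe^{-itL}\psi\|\le\vv'\|\psi\| .
$$
On the other hand,
\begin{equation}\label{heis}
e^{itL}Xe^{-itL}\psi=X\psi+tA_t\psi,\qquad A_t=\frac1t\int_0^te^{isL}Ae^{-isL}\,ds .
\end{equation}
So $\limsup\|A_t\psi\|\le\vv'\|\psi\|$ along the integers. Since $\|A_t\|\le2$, this extends to all $\psi\in\ell^2(\Z^2)$. Taking $\psi\in\mathcal H(x)$ and using Theorem \ref{ballistic}, we get $\|Q(x)\|\le\vv'$. The norm does not depend on $x$, and $\vv'>\vv$ was arbitrary.\qed

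\begin{remark}
In the setting of Theorem \ref{ballistic}, a single flipped spin spreads ballistically for almost every phase. Indeed, \eqref{heis} and the self-adjointness of $A_t$ give
$$
\liminf_{t\to\infty}t^{-1}\|Xe^{-itL(x)}\delta_{00}\|\ge\|q\,\mathcal W_x^*\delta_{00}\| .
$$
The function $\mathcal W_x^*\delta_{00}$ is the complex conjugate of the diagonal component of $F_\theta(x)$. This component is analytic in $x$. It is not identically zero, because $\iota^*R_E=\sqrt2E^{-1}\nabla^*$ and $\wt\nabla(\theta)^*$ is injective for $\theta\in\Theta$. By Fubini's theorem, the right-hand side is positive for almost every $x$.
\end{remark}

\begin{remark}
Our lower bounds are produced by one spin excitation above the polarized state. They exclude localization in the operator-norm sense of \eqref{lr}, but say nothing about charge transport or about typical states at infinite temperature. The null set of interactions left out in Theorem \ref{general} can contain $U=0$. We do not know whether it can contain any other point.
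\end{remark}

\end{document}
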